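\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\title{Which graphs have dense intersecting families?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m(H)$ be the supremum of the densities of $H$-intersecting families of graphs. Our main result determines when $m(H)$ is small: on a class of graphs, $m(H)$ is bounded away from zero if and only if deleting a bounded number of edges turns each member into a disjoint union of stars and trees of bounded order.

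Second, we prove that $m(H)$ is exponentially small in the treewidth of $H$, and that $m(H)\le (10\Delta)^{2v}2^{-e}$ if $H$ is $4$-edge-connected with $v$ vertices, $e$ edges and maximum degree $\Delta$. Thus the Erd\H{o}s-Ko-Rado-type construction has an exponent of the right order for bounded-degree expanders, and the right exponent asymptotically for connected vertex-transitive graphs of growing degree.

Third, for every $r\ge3$ we disprove a conjecture of Han and Wang describing the $r$-uniform hypergraphs with $m(H)=1/2$.
\end{abstract}

\section{Introduction}

We identify a graph on $[n]$ with its edge set. The \emph{density} of a family $\cF$ of graphs on $[n]$ is $d(\cF)=|\cF|2^{-\binom n2}$. For a graph $H$ with at least one edge, $\cF$ is \emph{$H$-intersecting} if $x\cap y$ contains a copy of $H$ for all $x,y\in\cF$. Let $m(H)$ be the supremum of $d(\cF)$ over all $n$ and all such families. The graphs containing one fixed copy of $H$ form the \emph{EKR-type} construction, and $2^{-e(H)}\le m(H)\le 1/2$.

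The lower bound is exact for $K_3$ (Ellis, Filmus and Friedgut~\cite{EFF}), for $K_4$ (Berger and Zhao~\cite{BZ}) and for all large cliques (Fang and Huang~\cite{FH}). It is not exact for the path with three edges (Christofides, see~\cite{E}). Balogh and Linz~\cite{BL} showed that it is not exact for very unbalanced complete bipartite graphs, so high connectivity does not guarantee equality. We study the size of $m(H)$ for general $H$. Throughout, $c$ and $C$ are positive absolute constants and logarithms are natural.

\subsection{Families of positive density}

Alon observed that $m(H)=1/2$ for every star forest (see~\cite{AS,HW}), and conjectured that all other graphs have $m(H)\le 1/2-c$. Building on work of Gillott~\cite{G}, Han and Wang recently confirmed this.

\begin{theorem}[Han-Wang \cite{HW}]\label{thm:hw}
If $H$ is not a star forest, then $m(H)\le 1/2-c$. Also, every graph $H$ of arboricity $a$ has $m(H)\le 2^{-ca}$.
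\end{theorem}

At the other end of the scale, one wants to know when $m(H)$ is close to $0$. Large arboricity suffices, but it is not necessary, since Gillott~\cite{G} proved that $m(K_{3,t})\to0$. We show that the answer is given by the following parameter.

\begin{definition}
Let $\rho(H)$ be the least $k\ge1$ such that, after deleting at most $k$ edges of $H$, every component is a star or a tree on at most $k$ vertices.
\end{definition}

\begin{theorem}\label{thm:main}
Every graph $H$ with at least one edge satisfies
\[ \exp\big(-C\rho(H)^2\big)\le m(H)\le \exp\big(-c(\log\rho(H))^{1/3}\big).\]
In particular, a sequence of graphs has $m(H_i)\to0$ if and only if $\rho(H_i)\to\infty$. If $H$ is a forest, then $m(H)\le\exp(-c\rho(H)^{1/7})$.
\end{theorem}

For example, a family of constant density can force any number of disjoint copies of a fixed tree. It can also force any number of arbitrarily large stars. But if we take $t$ disjoint copies of $K_{1,t}$ and subdivide one edge of each, then $m(H)\to0$.

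\subsection{Exponential bounds}

Let $\tau(H)$ be the vertex cover number of $H$, and $\operatorname{tw}(H)$ its treewidth. Our next theorem replaces arboricity by treewidth in Theorem~\ref{thm:hw}.

\begin{theorem}\label{thm:tw}
Let $M=\log(1/m(H))$. One can delete at most $CM$ vertices of $H$ so that every remaining component has vertex cover number at most $CM$. Consequently
\[m(H)\le 2^{-c\operatorname{tw}(H)}.\]
Furthermore, if $H$ is connected, then $m(H)\le 2^{-c\sqrt{\tau(H)}}$.
\end{theorem}

Hence $m(H)=2^{-\Theta(e(H))}$ for bounded-degree expanders, including cubic ones. For well-connected graphs of larger degree we can identify the constant in the exponent.

\begin{theorem}\label{thm:conn}
Let $H$ have $v$ vertices, $e$ edges and maximum degree $\Delta$. If $H$ has two edge-disjoint spanning trees, then
\[m(H)\le (10\Delta)^{2v}\,2^{-e}.\]
\end{theorem}

By the Nash-Williams--Tutte theorem, this covers all $4$-edge-connected graphs. Connected vertex-transitive graphs of degree $d$ are $d$-edge-connected, so they satisfy $m(H)=2^{-(1-O(\log d/d))e(H)}$, however many vertices they have.

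We have not determined the order of $\log m(H)$ for every graph, and we do not expect the exponents in the upper bounds of Theorem~\ref{thm:main} to be sharp. In particular, we could not answer the following.

\begin{question}
Is $m(H)\le2^{-c\tau(H)}$ for every connected graph $H$?
\end{question}

\subsection{Hypergraphs}

Define $m(H)$ in the same way for $r$-uniform hypergraphs. An $r$-graph is a \emph{nested sunflower} if some set of at most $r-1$ vertices contains the intersection of every two distinct edges. Han and Wang~\cite{HW} stated that vertex-disjoint unions of nested sunflowers have $m(H)=1/2$, and proposed the converse.

\begin{conjecture}[Han-Wang \cite{HW}]\label{conj:hw}
If an $r$-graph $H$ is not a vertex-disjoint union of nested sunflowers, then $m(H)<1/2$.
\end{conjecture}

The \emph{expansion} $T^+$ of a graph $T$ is the $3$-graph obtained by adding a different new vertex to each edge.

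\begin{theorem}\label{thm:hyper}
Every tree $T$ with at least one edge has $m(T^+)=1/2$. Conjecture~\ref{conj:hw} is false for every $r\ge3$.
\end{theorem}

\subsection{Organization of the paper}
Section 2 collects some tools. Theorem~\ref{thm:tw} is proved in Section 3. Section 4 contains the main step towards Theorem~\ref{thm:main}, whose proof is finished in Section 5. Theorems~\ref{thm:conn} and~\ref{thm:hyper} are proved in Sections 6 and 7.

\section{Preliminaries}

Let $\cA$ be $H$-intersecting, and let $\cB$ consist of the complements of its members. Then $d(\cB)=d(\cA)$, and
\begin{equation}\label{eq:basic}
x\triangle y\text{ contains a copy of $H$ for all }x\in\cA,\ y\in\cB.
\end{equation}
We therefore look for simple symmetric differences between two arbitrary dense families.

Write $\Omega_E=\{0,1\}^E$. For a function on a cube, $\E$ and $\Var$ refer to the uniform measure unless another measure is indicated. If $\mu$ is a probability measure with density $f$, let $D(\mu)=D(f)=\E f\log f$, and let $\mu_B$ be its marginal on $B\subseteq E$. For $\cA\subseteq\Omega_E$ and $z\in\Omega_B$, let $\cA^z\subseteq\Omega_{E\setminus B}$ be the section of $\cA$ at $z$.

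We use three standard facts. Gibbs' inequality says that $\E_\mu\log h\le D(\mu)$ for every density $h$. Shearer's inequality~\cite{CGFS} gives $\sum_iD(\mu_{B_i})\le2D(\mu)$ if no coordinate lies in three of the $B_i$. Finally $\E(\sqrt f-1)^2\le D(f)$, so any two densities satisfy
\begin{equation}\label{eq:hell}
\E(\sqrt f-\sqrt g)^2\le 2D(f)+2D(g),\qquad \E\sqrt{fg}\ge1-D(f)-D(g).
\end{equation}

\begin{lemma}\label{lem:common}
For densities $f,g$ on a cube, $\max fg$ is at least $1-2D(f)-2D(g)$, and at least $1-2\E(f-1)_+^2-2\E(g-1)_+^2$.
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:hell}. For the second, suppose $\max fg=1-\theta<1$, and consider a point where $f\ge g$. If $f\le1$, then $f+g-2\le fg-1\le-\theta$. If $f>1$, then $f+g-2\le((f-1)^2-\theta)/f\le(f-1)^2-\theta/2$. So $f+g-2\le(f-1)_+^2+(g-1)_+^2-\theta/2$ everywhere, and we take expectations.
\end{proof}

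The next coupling is of the kind introduced by Marton~\cite{M}. Gillott~\cite{G} brought a closely related argument to intersection problems. Order the coordinates, and let $X$ have law $\mu$. Given the earlier coordinates, let $(1+\alpha_e)/2$, with $\alpha_e=\alpha_e(X)\ge0$, be the probability of the more likely value of $X_e$.

\begin{lemma}\label{lem:marton}
There is a coupling of $X$ with a uniform point $Z$ with the following properties.

(i) Given $X$, the events $X_e\ne Z_e$ are independent, with probabilities $p_e\le\min\{\alpha_e,1/2\}$.

(ii) For every set $B$ of coordinates, $\Pr(X_B\neq Z_B\mid Z)\le\max_x\sum_{e\in B}\alpha_e(x)$.

(iii) If $\mu$ is uniform on a set of density $a$, then $\Pr(\sum\alpha_e^2>K)\le a^{-1/2}\exp(-K/8)$.
\end{lemma}
\begin{proof}
Sample $Z$, and generate $X$ in order. If $Z_e$ is the less likely value of $X_e$, switch it with probability $\alpha_e$, and otherwise keep it. Then $X$ has law $\mu$, and (ii) is a union bound. For fixed $X$ the joint probability is a product over the coordinates of $Z$, and $p_e\in\{0,\alpha_e/(1+\alpha_e)\}$, which gives (i).

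Let $q_e$ be the conditional probability of the value taken by $X_e$. In (iii) we have $\prod 2q_e=1/a$. The conditional mean of $(2q_e)^{-1/2}$ is at most $(\sqrt{1+\alpha_e}+\sqrt{1-\alpha_e})/2\le\exp(-\alpha_e^2/8)$. Hence $\E_\mu\exp(\sum\alpha_e^2/8)\le a^{-1/2}$, and Markov's inequality applies.
\end{proof}

\section{Proof of Theorem \ref{thm:tw}}

By \eqref{eq:basic}, Theorem~\ref{thm:tw} follows from the next proposition with $L=2\log(2/m(H))$.

\begin{proposition}\label{prop:cover}
Let $\cA,\cB$ be families of graphs on $[n]$ with $d(\cA)d(\cB)\ge e^{-L}$, where $L\ge1$, and let $s=\lceil2^{15}L\rceil$. There are $x\in\cA$, $y\in\cB$ and a set $T$ of at most $s$ vertices such that every component of $(x\triangle y)-T$ has $\tau\le s$, and every component of $x\triangle y$ has $\tau\le(s+1)^2$.
\end{proposition}

We choose $x$ and $y$ a few pairs at a time. Let $E$ be the set of undecided pairs, and $E_v$ the set of those containing $v$. For nonempty $\cA\subseteq\Omega_E$ and weights $\lambda_v\in[0,1/4]$, put
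\[J(\cA)=\min_\mu\Big\{D(\mu)-\sum_v\lambda_vD(\mu_{E_v})\Big\},\]
where $\mu$ ranges over probability measures on $\cA$. By Shearer's inequality, a minimizer satisfies $D(\mu)\le2J(\cA)$, so $J\ge0$. The proof of the next lemma uses the duality familiar from entropic Brascamp-Lieb inequalities~\cite{CC}.

\begin{lemma}\label{lem:cond}
Let $\mu$ be a minimizer, $B\subseteq E$, and $f$ the density of $\mu_B$. For every probability measure $\pi$ on $\{f>0\}$,
\[\E_{z\sim\pi}J(\cA^z)\le J(\cA)-\E_\pi\log f+\tfrac12D(\pi).\]
\end{lemma}
\begin{proof}
Let $h_v$ be the density of $\mu_{E_v}$, and $Q=1_{\cA}\prod h_v^{\lambda_v}$. By Gibbs' inequality, the objective at any $\nu$ is at most $D(\nu)-\E_\nu\log Q$, with equality at $\mu$. So $\mu$ minimizes this expression too. It follows that $\mu$ has density $Q/\E Q$ and that $J(\cA)=-\log\E Q$. The conditional measure $\mu^z$ therefore satisfies
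\[D(\mu^z)=J(\cA)-\log f(z)+\sum_v\lambda_v\E_{\mu^z}\log h_v.\]
Let $\bar h_v$ be the density of $\mu_{E_v\cap B}$. Gibbs' inequality gives $\E_{\mu^z}\log h_v\le D(\mu^z_{E_v\setminus B})+\log\bar h_v(z)$, so
\[J(\cA^z)\le J(\cA)-\log f(z)+\sum_v\lambda_v\log\bar h_v(z).\]
The $\pi$-average of the last sum is at most $\frac14\sum_vD(\pi_{E_v\cap B})\le\frac12D(\pi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
We write $\cA,\cB$ for the current sections, which will stay nonempty, and we fix a minimizer for each possible section and choice of weights. Let $\mu,\nu$ be the current minimizers, and $\ell_v=D(\mu_{E_v})+D(\nu_{E_v})$. We maintain a set $U$ of remaining vertices, a set $S\subseteq U$ and a set $T$. Initially $U=[n]$, $S=T=\emptyset$ and $\lambda=0$. The potential
\[\Phi=J(\cA)+J(\cB)+2^{-10}\sum_{v\in U\setminus S}\lambda_v^2+2^{-15}|T|\]
starts at no more than $L$, and no step below increases it. Thus $|T|\le s$ and $\sum\ell_v\le4L$ after every step.

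To \emph{discard} a vertex $u$ means to give $x$ and $y$ the same values on $E_u$ and remove $u$ from $U$. If $\ell_u\le1/2$, this can be done while increasing $\Phi$ by at most $3\ell_u$. Indeed, let $f,g$ be the two marginal densities on $E_u$, and apply Lemma~\ref{lem:cond} to both families with $\pi$ proportional to $\sqrt{fg}$. As $\E_\pi\log(fg)=2D(\pi)+2\log\E\sqrt{fg}$, the mean increase is at most $-2\log\E\sqrt{fg}$. This is at most $3\ell_u$ by \eqref{eq:hell}.

We repeat the following round until $U$ is empty.

\medskip\noindent\emph{Opening the round.} Let $S$ consist of the $s$ vertices of $U$ with largest $\ell_v$, together with the vertices put into $T$ in the previous round. (If $|U|\le s$, take $S=U$.) Reset the weights to $1/4$ on $S$ and $0$ elsewhere. We bound the change in $\Phi$ using the old minimizers, and below $\lambda_v$ is the old weight.

A vertex of $S$ contributes at most $-(1/4-\lambda_v)\ell_v-2^{-10}\lambda_v^2\le-\min\{\ell_v/8,2^{-16}\}$. Any other vertex contributes at most $\lambda_v\ell_v-2^{-10}\lambda_v^2\le256\ell_v^2$. If $|U|>s$, let $\theta\le4L/s\le2^{-13}$ be the $s$th largest $\ell_v$. The total change is at most $-s\theta/8+1024\theta L\le0$.

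\medskip\noindent\emph{Processing a vertex.} Take each $u\in U\setminus S$ once, in turn. Let $f,g$ be the marginal densities on the pairs joining $u$ to $S$. Decide these pairs in $x$ and $y$ by a sample $(z,z')$ from a maximal coupling of $f$ and $g$. By Lemma~\ref{lem:cond}, this lowers $\Phi$ by at least $(D(f)+D(g))/2$ on average. Put $\varepsilon=2^{-11}$, recompute $\ell_u$, and act as follows.
\begin{itemize}
\item If $z\ne z'$ and $\ell_u\le\varepsilon$, discard $u$.
\item Otherwise raise $\lambda_u$ from $0$ to $512\min\{\ell_u,\varepsilon\}$, and put $u$ into $T$ if $z\ne z'$.
\end{itemize}
The first action costs at most $3\ell_u$. The second lowers $\Phi$ by at least $128\min\{\ell_u,\varepsilon\}^2$, since $2^{-15}=128\varepsilon^2$. Let $w=w(z)$ and $w'=w'(z')$ be the two summands of $\ell_u$, each truncated at $\varepsilon$. In both cases the action increases $\Phi$ by at most
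\[4(w+w')1_{z\ne z'}-64(w^2+w'^2).\]
Let $q=\Pr(z\ne z'\mid z)=(1-g/f)_+$, and define $q'$ symmetrically. Since $4wq-64w^2\le q^2/16$, the mean cost of the action is at most
\[\frac{\E fq^2+\E gq'^2}{16}\le\frac14\E(\sqrt f-\sqrt g)^2\le\frac{D(f)+D(g)}2.\]
So for some outcome $(z,z')$ the whole step does not increase $\Phi$. We choose that outcome.

\medskip\noindent\emph{Closing the round.} Decide the pairs inside $S$ separately for $x$ and $y$. By Lemma~\ref{lem:cond}, with $\pi$ the relevant marginal, this can be done without increasing $\Phi$. No undecided pair meets $S$ now, so we remove its vertices from $U$ and empty $S$.

\medskip
Let $S_i$ be the set $S$ of round $i$. Let $R_i$ and $T_i\subseteq S_{i+1}$ be the sets of vertices discarded and put into $T$ in that round. The sets $S_i\cup R_i$ partition $[n]$, and every edge of $x\triangle y$ joins some $S_i$ to $S_i\cup R_i\cup T_i$. Each component of $(x\triangle y)-T$ is therefore covered by one set $S_i\setminus T$, which has at most $s$ elements. Each component of $x\triangle y$ meets at most $|T|+1$ of the sets $S_i\cup R_i$, so it has a cover of size at most $(|T|+1)s+|T|$.
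\end{proof}

\section{Stars and small components}

Proposition~\ref{prop:cover} allows many large components which are not stars. We now remove these. Call a graph \emph{$s$-simple} if each component is a star or has at most $2s$ vertices.

\begin{proposition}\label{prop:stars}
Suppose $d(\cA)d(\cB)\ge e^{-L}$, where $L\ge1$. There are $x\in\cA$, $y\in\cB$ and a set $T$ of at most $CL^5$ vertices such that $(x\triangle y)-T$ is $s$-simple, where $s\le CL^2$.
\end{proposition}

We need a Poincar\'e inequality with two kinds of moves. The first kind will produce small components, and the second will produce stars. Partition the coordinates of a cube into \emph{columns} $B_0,B_1,\dots$, with $|B_u|\le s$ for $u\ne0$. Let $R(x,y)$ be the set of indices of the columns on which $x$ and $y$ differ.

\begin{lemma}\label{lem:poincare}
Let $s,K\ge4$ and $0<\beta\le1/(2K)$. Let $\psi$ take values in $[0,1]$, and let $h$ and $c_u$ $(u\ne0)$ be nonnegative functions with $\sum_uc_u\le M$. Suppose that

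(i) $\psi(x)-\psi(y)\le h(x)+h(y)$ whenever $|R(x,y)|\le s$;

(ii) $\psi(x)-\psi(y)\le h(x)+h(y)+\sum_{u\in R(x,y)}(c_u(x)+c_u(y))$ whenever $x$ and $y$ agree on $B_0$ and differ in at most one coordinate of each other column.

\noindent Then
\[\Var\psi\le\frac{6\E h}{\beta}+\frac{16\beta KM}{\sqrt s}+s\beta+\frac2K.\]
\end{lemma}
\begin{proof}
Reveal the coordinates column by column, and let $\Delta_e$ be the martingale differences of $\psi$. Each $|\Delta_e|$ is determined by the earlier coordinates, and $\sum\E\Delta_e^2=\Var\psi\le1/4$. Put $\delta=4\beta K/\sqrt s$ and $A=\sqrt s/\delta\ge2$. Call $e\notin B_0$ \emph{small} if the sum of $|\Delta_{e'}|$ over its column, up to and including $e$, is at most $\delta$. All other coordinates are \emph{large}. This classification is predictable.

\medskip\noindent\emph{Small coordinates.} Let $N_1$ be the sum of the small $\Delta_e$, stopped once its absolute value exceeds $K-1$. Then $|N_1|\le K$. By Doob's inequality, stopping has probability at most $1/K$. The conditional variance remaining at that time is at most $1$, so
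\[\E\psi N_1\ge\E\sum_{e\text{ small}}\Delta_e^2-1/K.\]
Apply Lemma~\ref{lem:marton} to the density $1+\beta N_1\in[1/2,3/2]$. We have $\alpha_e\le2\beta|\Delta_e|$ for small $e$, and $\alpha_e=0$ for large $e$. Given either $X$ or $Z$, a fixed column thus lies in $R(X,Z)$ with probability at most $2\beta\delta$. Given $X$, some column has two changes with probability at most $2s\beta^2\sum\Delta_e(X)^2$, and the mean of this is at most $s\beta^2$. Averaging (ii) gives
\begin{equation}\label{eq:small}
\beta\,\E\psi N_1\le3\E h+4\beta\delta M+s\beta^2.
\end{equation}

\noindent\emph{Large coordinates.} Let $\Gamma_u$ be the sum of the large $\Delta_e$ in $B_u$. These form a final segment of the column, so $|\Gamma_u|\le1$. If $u\ne0$ and $\Gamma_u\ne0$, then $\sum_{e\in B_u}\Delta_e^2>A^{-2}$. So on average there are at most $A^2/4$ such columns. As $\sum\E\Gamma_u^2\le1/4$, Cauchy-Schwarz gives $\E\sum|\Gamma_u|\le1+A/4\le3A/4$.

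Stop after the first column at which the running sum of $|\Gamma_u|$ exceeds $KA$, or that of $\Gamma_u$ exceeds $K-1$ in absolute value. By the inequalities of Markov and Doob, this has probability at most $1/K$. Replace the later $\Gamma_u$ by $0$, and put $N_2=\sum\Gamma_u$. Then
\[|N_2|\le K,\qquad\sum|\Gamma_u|\le2KA,\qquad\E\psi N_2\ge\E\sum_{e\text{ large}}\Delta_e^2-1/K.\]
Consider the densities $1+(i/s)\beta N_2\ge1/2$, for $0\le i\le s$. Each $\Gamma_u$ has mean zero when all coordinates outside $B_u$ are fixed. So we can pass from one density to the next by moving, for every $u$, the mass $(\beta/s)(\Gamma_u)_-$ onto $(\beta/s)(\Gamma_u)_+$ while changing only $B_u$. This is feasible, since the mass leaving a point is at most $2\beta KA/s=1/2$. Composing the $s$ steps couples the densities $1$ and $1+\beta N_2$ with at most $s$ columns changed. By (i), $\beta\,\E\psi N_2\le3\E h$. Adding this to \eqref{eq:small} proves the lemma.
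\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stars}]
Put
\[K=2^{40},\qquad s=\lceil(512K^3L)^2\rceil,\qquad\gamma=\frac1{3sK^2},\qquad j_0=\lceil s(L/\gamma+2)\rceil=O(L^5).\]
Call $(V,\cA,\cB,j)$ \emph{bad} if $\cA,\cB$ are nonempty families of graphs on $V\subseteq[n]$, $j$ is an integer in $[0,j_0]$, and no graph $(x\triangle y)-T$ with $x\in\cA$, $y\in\cB$ and $|T|\le j$ is $s$-simple.

For $W\subseteq V$ and an assignment $z$ to the pairs meeting $W$, let $f_W(z)=d(\cA^z)/d(\cA)$ and $g_W(z)=d(\cB^z)/d(\cB)$. Let $Y(\cA)=\max_{|W|\le s}\E(f_W-1)_+^2$ and $Y=\max\{Y(\cA),Y(\cB)\}$. The \emph{value} of the quadruple is
\[\log\big(d(\cA)d(\cB)\big)+\gamma j/s+\min\{Y,\gamma\}.\]
If the proposition fails, there is a bad quadruple of value at least $\gamma j_0/s-L\ge2\gamma$. Choose one of maximum value, and subject to this with $|V|$ minimum. The bound on its value gives $j\ge s$ and $d(\cA)d(\cB)\ge e^{-L-\gamma}$.

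\medskip\noindent\emph{Step 1: consequences of extremality.} If $|W|\le s$, then $(V\setminus W,\cA^z,\cB^{z'},j-s)$ is bad whenever both sections are nonempty. So $\max f_W\cdot\max g_W\le e^{2\gamma}$. Both maxima are at least $1$, and therefore $f_W,g_W\le1+3\gamma$ and $Y\le9\gamma^2<\gamma$.

Next let $W\neq\emptyset$ have any size, and suppose that $z\triangle z'$ is an $s$-simple graph lying inside $W$. Then $(V\setminus W,\cA^z,\cB^{z'},j)$ is bad if both sections are nonempty. Writing $Y'$ for its parameter $Y$, we get
\begin{equation}\label{eq:move}
f_W(z)g_W(z')\exp(\min\{Y',\gamma\})<e^Y\le1+2Y.
\end{equation}
In particular $Y>0$, as otherwise $f_W=g_W=1$ for a singleton $W$. By symmetry, assume that $Y=\E(f_S-1)_+^2$ with $1\le|S|\le s$. Write $f=f_S$, $g=g_S$ and $w=(f-1)_+\le3\gamma$.

\medskip\noindent\emph{Step 2: good assignments.} For $a,b,\xi\ge0$,
\begin{equation}\label{eq:elem}
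ab\le1+\xi\quad\text{implies}\quad a+b-2\le\xi+(a-1)_+^2+(b-1)_+^2.
\end{equation}
Put $\zeta=(f-1)_+^2+(g-1)_+^2$ and $\sigma=3Y+2\zeta+2-f-g$. By \eqref{eq:move} and \eqref{eq:elem},
\[\sigma\ge Y+\zeta,\qquad\sigma\ge2-f-g,\qquad\E\sigma\le7Y.\]
Also $1-fg=(2-f-g)+(f-1)(1-g)\le3\sigma$. To see this, note that if $f>1>g$, then the last product equals $(f-1)^2+(f-1)(2-f-g)\le2\sigma$. The case $g>1>f$ is symmetric, and otherwise the product is not positive.

Call $z$ \emph{good} if $\sigma(z)\le\gamma/10$. For good $z$ we have $f(z)g(z)\ge e^{-4\sigma(z)}$, so \eqref{eq:move} gives
\begin{equation}\label{eq:good}
Y(\cA^z),\,Y(\cB^z)\le5\sigma(z).
\end{equation}
Moreover $f(z),g(z)\ge1/2$, so both sections have density at least $e^{-2L}$.

For a uniform member $X$ of one of these sections, put $\kappa_e=\log2-\mathrm H(X_e\mid X_{<e})$, where $\mathrm H$ denotes entropy. Then $\kappa_e\ge0$ and $\sum\kappa_e\le2L$. Since conditioning reduces entropy, the marginal on any set $B$ has $D\le\sum_{e\in B}\kappa_e$. For $u\in V\setminus S$, let $c_u(z)$ be $4\sum_{e\ni u}\kappa_e$, added over the two sections. Put $c_u(z)=0$ if $z$ is not good. Then $\sum_uc_u\le32L$.

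\medskip\noindent\emph{Step 3: the two moves.} Let $B_0$ be the set of pairs inside $S$, and let $B_u$ be the set of pairs joining $u\in V\setminus S$ to $S$. For assignments $x,y$ to the pairs meeting $S$, we claim that
\begin{equation}\label{eq:lip}
w(x)-w(y)\le30(\sigma(x)+\sigma(y))+\kappa(x,y),
\end{equation}
where $\kappa(x,y)=0$ for pairs as in Lemma~\ref{lem:poincare}(i), and $\kappa(x,y)=\sum_{u\in R(x,y)}(c_u(x)+c_u(y))$ for pairs as in (ii).

Since $w\le3\gamma$, we may assume that $x$ and $y$ are good. Let $R=R(x,y)\setminus\{0\}$. The graph $x\triangle y$ lies inside $S\cup R$. This set has at most $2s$ vertices in case (i), and the graph is a star forest in case (ii).

Apply Lemma~\ref{lem:common} to the marginals of the uniform measures on $\cA^x$ and $\cB^y$ on the remaining pairs meeting $R$. It gives a common assignment at which the product of their densities is at least $1-k$. Here we can take $k=10(\sigma(x)+\sigma(y))$ in case (i), by \eqref{eq:good}, and $k=\kappa(x,y)/2$ in case (ii). Now \eqref{eq:move} with $W=S\cup R$ yields $f(x)g(y)(1-k)\le1+2Y$. As $f(x)g(y)\le2$, we get $f(x)g(y)\le1+2Y+2k$. By \eqref{eq:elem},
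\[f(x)+g(y)-2\le2k+\sigma(x)+\sigma(y).\]
Adding $2-f(y)-g(y)\le\sigma(y)$ proves \eqref{eq:lip}.

\medskip\noindent\emph{Step 4: one level of $w$ at a time.} Let $t$ run over the integer powers of $2$. The functions $\phi_t(a)=\min\{t,(a-t)_+\}$ are nondecreasing and $1$-Lipschitz, and their sum is $a_+$. Put $\sigma_t=\phi_t(w+60\sigma)-\phi_t(w-60\sigma)$, so that $\sum_t\E\sigma_t\le120\E\sigma\le840Y$. By considering whichever of $x,y$ has the larger $\sigma$, we obtain from \eqref{eq:lip} that
\[\phi_t(w(x))-\phi_t(w(y))\le\sigma_t(x)+\sigma_t(y)+\kappa(x,y).\]
For $t\le3\gamma$, apply Lemma~\ref{lem:poincare} on any subcube $Q$ to $\psi_t=\phi_t(w)/t$, with $h=\sigma_t/t$, $M=32L/t$ and $\beta=Kt$. By the choice of $s$ and $\gamma$,
\begin{equation}\label{eq:local}
t^2\Var_Q\psi_t\le(6\E_Q\sigma_t+4t^2)/K.
\end{equation}
For $t>3\gamma$ this holds trivially.

Let $\eta=2^{-11}$ and $P(a)=\Pr(w>a)$. Let $a_0$ be the least $a\ge0$ with $P(a)\le1-\eta$. For $t\ge a_0$, reveal coordinates until the conditional mean of $\psi_t$ is first at least $1/4$. The resulting disjoint subcubes cover $\{\psi_t=1\}$, and have total measure at most $4P(t)$. On each of them the mean is at most $1-\eta$, because this holds at the start and revealing one coordinate can at most double the mean. Hence $\Var_Q\psi_t\ge\eta^2\Pr_Q(w>2t)$. Summing \eqref{eq:local} over these subcubes, weighted by their measures, gives
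\[\eta^2t^2P(2t)\le(6\E\sigma_t+16t^2P(t))/K.\]
Now sum over $t\ge a_0$. We have $\sum t^2P(t)\le\frac43\E w^2=\frac43Y$. At a point with $w>4a_0$, one of these $t$ lies in $[w/4,w/2)$. Therefore
\begin{equation}\label{eq:final}
\eta^2(Y-16a_0^2)/16\le(6\cdot840+22)Y/K<2^{-27}Y.
\end{equation}

This forces $a_0^2>Y/32$. On a set of measure at least $1-\eta$ we then have $f\ge1+a_0$, and hence $g\le(1+2Y)/(1+a_0)\le1-a_0/4$, using $a_0\le3\gamma$. As $\E g=1$, the function $(g-1)_+$ has mean at least $a_0/8$, and its support has measure at most $\eta$. By Cauchy-Schwarz, $Y\ge\E(g-1)_+^2\ge a_0^2/(64\eta)=32a_0^2$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We begin with the construction. Majority conditions were used by Alon for star forests, and by Keller and Lifshitz~\cite{KL} for biased measures. Here we add a degree condition, which makes the majority survive the deletion of any fixed number of vertices.

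\begin{lemma}\label{lem:trees}
If every component of $H$ is a tree on at most $k$ vertices, then $m(H)\ge e^{-Ck^2}$.
\end{lemma}
\begin{proof}
Let $\cF$ consist of the graphs on $[n]$ with at least $\frac12\binom n2+kn$ edges and maximum degree at most $n/2+n^{2/3}$. Almost all graphs satisfy the degree condition, so the central limit theorem gives $d(\cF)\ge e^{-Ck^2}$ for large $n$.

Let $x,y\in\cF$, and let $X$ be a set of at most $v(H)$ vertices. Each of $x-X$ and $y-X$ has at least $\frac12\binom{n-|X|}2+kn-o(n)$ edges, so they share more than $kn$ edges. Their intersection thus has a subgraph of minimum degree at least $k$, which contains every tree on at most $k$ vertices. We can therefore embed the components of $H$ in $x\cap y$ one after another.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $k=\rho(H)$, and let $E_0$ be a set of deleted edges as in the definition. At most $2k$ components of $H-E_0$ meet $E_0$. Let $H_0$ consist of $E_0$, of those of these components with at most $k$ vertices, and, in each of the others (which are stars), of the centre and its edges to endpoints of $E_0$. Then $e(H_0)\le2k^2+3k$. The rest of $H$ consists of pendant leaves at no more than $2k$ vertices of $H_0$, a star forest, and a forest as in Lemma~\ref{lem:trees}.

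Take the graphs which contain a fixed copy of $H_0$ and satisfy the following conditions, placed on disjoint sets of new vertices. Each vertex needing pendant leaves has its own large set of $N$ new vertices, and is adjacent to at least $(N+v(H))/2$ of them. This has probability at least $1/3$. On two further sets we impose Alon's construction, with density at least $1/3$, and that of Lemma~\ref{lem:trees}. All these conditions are independent, so we obtain an $H$-intersecting family of density $e^{-O(k^2)}$.
\end{proof}

\begin{proof}[Proof of the upper bounds]
Let $L=2\log(2/m(H))$, and take $\cA,\cB$ as in \eqref{eq:basic} with $d(\cA)d(\cB)\ge e^{-L}$. By Proposition~\ref{prop:cover}, every component of $H$ has $\tau\le q$ for some $q=O(L^2)$. So all cycles of $H$ have length at most $2q$.

We count these cycles as in~\cite{G,HW}. Apply Lemma~\ref{lem:marton} to the uniform measure on $\cA$. Except with probability at most $e^{-2L}\le e^{-L}/2$, we have $\sum p_e^2\le20L$. Given such an $X$, let $P$ be the symmetric matrix of the $p_e$. The expected number of cycles of length at most $2q$ in $X\triangle Z$ is at most
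\[\sum_{i=3}^{2q}\operatorname{tr}P^i\le\sum_{i=3}^{2q}(40L)^{i/2}\le2(40L)^q.\]
Since $\Pr(Z\in\cB)\ge e^{-L}$, Markov's inequality gives an outcome with $Z\in\cB$ and at most $8e^L(40L)^q$ such cycles. Thus the number $b$ of cycles in $H$ is at most $\exp(O(L^3))$.

Delete at most $b$ edges of $H$ to obtain a forest $H'$. By Proposition~\ref{prop:stars}, all but $O(L^5)$ components of $H'$ are stars or have $O(L^2)$ vertices. Each exceptional component is a tree with $\tau\le q$, so it has at most $2q$ non-leaves. Deleting the at most $2q$ edges between them leaves only stars. Hence $\rho(H)\le b+O(L^7)$. This gives both upper bounds, since $b=0$ for a forest.
\end{proof}

\section{Proof of Theorem \ref{thm:conn}}

Note that $v\ge4$ and $e\ge6$. Take $\cA,\cB$ as in \eqref{eq:basic}, of density $a\ge2^{-e}$, and apply Lemma~\ref{lem:marton} to the uniform measure on $\cA$. With $K=10e\le5\Delta v$, the probability in part (iii) is at most $a/2$. As $\Pr(Z\in\cB)=a$, there are numbers $p_{uw}\le1/2$ with $\sum p_{uw}^2\le K$ such that the random graph with these edge probabilities contains $H$ with probability at least $a/2$.

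Let $T_1,T_2$ be edge-disjoint spanning trees of $H$. By the union bound and Cauchy-Schwarz,
\[\frac a2\le2^{-(e-2v+2)}\max_{T\in\{T_1,T_2\}}\ \sum_\varphi\prod_{ij\in T}p_{\varphi(i)\varphi(j)}^2,\]
where $\varphi$ runs over the injections $V(H)\to[n]$.

Put $b_u=\sum_wp_{uw}^2$, so that $\sum b_u\le2K$. Root $T$ at a leaf $r$. If $k_i\le\Delta$ is the number of children of $i$, then $\sum_{i\ne r}k_i=v-2$. With $i$ denoting the parent in each edge $ij$, a nonzero term of the last sum equals
\[\Big(b_{\varphi(r)}\prod_{ij\in T}\frac{p^2_{\varphi(i)\varphi(j)}}{b_{\varphi(i)}}\Big)\prod_{i\ne r}b_{\varphi(i)}^{k_i}.\]
The bracketed factors sum to at most $2K$. Since $\varphi$ is injective, the AM-GM inequality bounds the other factor by $(2K\Delta/(v-2))^{v-2}\le(20\Delta^2)^{v-2}$. Hence
\[a\le2\cdot4^{v-1}\cdot10\Delta v\,(20\Delta^2)^{v-2}\,2^{-e}\le(10\Delta)^{2v}2^{-e}.\tag*{\qedsymbol}\]

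\begin{remark}
A factor $\Delta^{cv}$ is needed in general. For large even $v$, let $H$ be the complement of the square of a path on $v$ vertices. The union of any two perfect matchings embeds in this square, so the complements of the perfect matchings of $K_v$ form an $H$-intersecting family. It has $(v-1)!!$ members, while the EKR-type family has $2^{2v-3}$.
\end{remark}

\section{Counterexamples to Conjecture \ref{conj:hw}}

Let $T$ be a tree with $k\ge1$ edges. Implicit constants in this section depend on $k$. We work in the complete $3$-partite $3$-graph with parts $V_1,V_2,V_3$ of sizes $N^{10},N^{11},N^{12}$, which has $N^{33}$ triples. A \emph{container} is a union $C_1\cup C_2\cup C_3\cup C_4$ of the following form.
\begin{itemize}
\item $C_1$ consists of the triples meeting a set $X$ of $O(N^4)$ vertices.
\item $C_2$ consists of the triples containing one of $O(N^{10})$ pairs, each meeting $V_1$.
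\item $C_3$ consists of the triples containing one of $O(N^{11})$ pairs from $V_2\times V_3$.
\item $C_4$ consists of $O(N^{12})$ arbitrary triples, and of all triples containing two edges of some given graph with $O(N^{12})$ edges and maximum degree at most $N^8$.
\end{itemize}

\begin{lemma}\label{lem:container}
With suitable implicit constants, every $T^+$-free subhypergraph $G$ lies in a container.
\end{lemma}
\begin{proof}
Call a pair \emph{heavy} if it lies in more than $2k$ edges of $G$. The graph of heavy pairs is $T$-free, since a copy of $T$ could be expanded greedily. So it has $O(N^{12})$ edges. Let $X$ be its set of vertices of degree greater than $N^8$. Then $C_1$ and $C_4$ can cover all edges of $G$ containing at least two heavy pairs.

Put $M=(2k+1)^2$. Among the edges with no heavy pair, a subhypergraph of minimum degree $M$ would contain $T^+$ by greedy embedding. So there are $O(N^{12})$ such edges, and we put them into $C_4$.

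Finally, let $\{i,j,l\}=\{1,2,3\}$ with $i<j$, and consider the edges whose only heavy pair lies in $V_i\times V_j$. For as long as possible, delete the remaining edges through
\begin{itemize}
\item a vertex of $V_l$, or a heavy pair, lying in fewer than $M$ remaining edges; or
\item a vertex of $V_i$ whose remaining edges use fewer than $M$ heavy pairs.
\end{itemize}
Deletions of the first kind remove $O(N^{12})$ edges, which go into $C_4$. Those of the second kind are covered by at most $M|V_i|$ pairs, which go into $C_2$ or $C_3$.

Suppose that some edges survive. Then every surviving vertex $u\in V_i\cup V_l$ lies in a surviving edge avoiding any $2k$ other given vertices. For $u\in V_l$, this holds because each given vertex blocks at most $2k$ of these edges. For $u\in V_i$, first choose the heavy pair and then the third vertex. We can now embed $T^+$ greedily, placing the vertices of $T$ alternately in $V_i$ and $V_l$. So no edge survives.
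\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
Encode a subhypergraph by signs $x_e=\pm1$, with $+1$ for an edge, and write $x(B)=\sum_{e\in B}x_e$. For $i=1,2,3,4$, the logarithm of the number of choices of $(C_1,\dots,C_i)$ is $O(\log N)$ times $N^4,N^{10},N^{11},N^{12}$ respectively. The corresponding sizes $|C_i|$ are $O(N^{27}),O(N^{22}),O(N^{21}),O(N^{20})$. In each case the product is $O(N^{32}\log N)$.

Apply Hoeffding's inequality and the union bound to the sets $C_i\setminus\bigcup_{j<i}C_j$. It follows that almost every $x$ satisfies $|x(B)|\le N^{16}\log N$ for all containers $B$. Let $\cF$ consist of those $x$ which also have $\sum_ex_e>N^{16}\log N$. This sum has standard deviation $N^{16.5}$, so $\cF$ has density $1/2-o(1)$.

If $x,y\in\cF$ and $x\cap y$ lies in a container $B$, then $x_e+y_e\le0$ outside $B$. This gives $\sum_e(x_e+y_e)\le x(B)+y(B)\le2N^{16}\log N$, a contradiction. By Lemma~\ref{lem:container}, $\cF$ is $T^+$-intersecting. Leaving all other triples unrestricted, we get $m(T^+)=1/2$.

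Now let $T$ be the path with four edges, and form the $r$-graph $H$ by adding the same $r-3$ new vertices to every edge of $T^+$. The $r$-graphs in which the link of a fixed $(r-3)$-set belongs to the family above show that $m(H)=1/2$. But $H$ is connected, and $r$ of its vertices lie in at least two edges. So it is not a vertex-disjoint union of nested sunflowers.
\end{proof}

\end{document}
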